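\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Diff}{Diff}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title[Sharp regularity for the Euler--Poincar\'e equations]{Sharp Regularity Conditions For The Euler--Poincar\'e Equations In The Graded Group Action Framework}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the orbit model of shape analysis, a Hilbert space $V$ of velocities generates a Hamiltonian flow on each shape space. For graded group actions, Pierron and Trouv\'e proved that this flow is global and that its momentum trajectory depends only on the initial momentum, provided $V$ is two levels more regular than the acting group. We show that no extra level is needed once the derivative of the cometric has a modulus of continuity $\omega$ with $\int_0 dr/\sqrt{r\omega(r)}=\infty$. With one extra level and no other assumption, the integrated Euler--Poincar\'e equations and the correspondence between shape spaces persist. However, for every modulus violating the integral condition, both uniqueness and local existence can fail. For diffeomorphism groups, one level is saved for all translation invariant kernels, and both levels for Gaussian mixtures, Sobolev kernels included. We also prove that the EPDiff equation on $\R^d$ with inertia operator $(1-\Delta)^s$ has global solutions for all smooth data if and only if $s\geq d/2+1$.
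\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Geodesic shooting is one of the basic tools of shape analysis. A group of deformations acts on a space of shapes, a Hilbert space $V$ of velocities measures the cost of a deformation, and a whole geodesic is encoded by its initial momentum \cite{You}. Richer models of shapes lead to more singular momenta, and one has to know how smooth $V$ must be for this encoding to make sense. On Sobolev diffeomorphism groups, Arguill\`ere and Tr\'elat \cite{AT} obtained a global Hamiltonian flow by taking $V$ more regular than the group. Pierron and Trouv\'e \cite{PT} extended the theory to graded families of groups $(G^k)$, one member $G^{k_0}$ of which acts on the shapes. Their main result \cite[Proposition 5.1, Theorem 5.2, Corollary 5.4]{PT} assumes $V\hookrightarrow T_eG^{k_0+2}$. It says that Hamiltonian trajectories are unique and global, that they lift to solutions of an integrated Euler--Poincar\'e equation, and that the lift depends only on the initial momentum, whatever the shape space. At the other extreme, a smooth strong right-invariant Riemannian metric, for which $V=T_eG^{k_0}$, is geodesically complete \cite{GR,BHM}. Neither result contains the other.

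We show here that both are cases of one theorem, whose hypothesis bears on the cometric instead of the individual elements of $V$. Only $V\hookrightarrow T_eG^{k_0}$ is required, together with a modulus of continuity $\omega$ for the derivative of the cometric such that
\begin{equation}\tag{O}\label{O}
\int_0^1\frac{dr}{\sqrt{r\,\omega(r)}}=\infty .
\end{equation}
After describing the setting (Section 2), we prove that \eqref{O} gives local well-posedness on any Banach manifold and also prevents the covector from blowing up (Section 3). A first illustration concerns measure-valued momenta and Sobolev metrics, for which we find the exact order at which smooth solutions become global (Section 4). Section 5 contains the main results, Theorems \ref{th:lift} and \ref{th:main}. In Section 6 we check the hypothesis for the usual kernels, and we ask whether the result of \cite{PT} holds under $V\hookrightarrow T_eG^{k_0+1}$ alone. The Euler--Poincar\'e equations and the correspondence between shape spaces do. Existence and uniqueness do not, and \eqref{O} is the exact condition on $\omega$ for each of them.

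\section{Graded group actions and their Hamiltonians}

Manifolds are smooth Hausdorff Banach manifolds, derivatives are Fr\'echet derivatives, and $C$ denotes a constant that may change from line to line.

\subsection{The framework}
We use the axioms of \cite{PT}. A family $(G^k)$ of groups, each of them a manifold, is an \emph{admissible graded group structure} if for all $k$ and all $l\geq0$:
\begin{description}[leftmargin=*]
\item[(G.1)] $G^{k+1}$ is a smoothly included subgroup of $G^k$;
\item[(G.2)] inversion is $C^l$ from $G^{k+l}$ to $G^k$;
\item[(G.3)] the product $G^{k+l}\times G^k\to G^k$ is $C^l$, and smooth in its first factor;
\item[(G.4)] $(u,g)\mapsto u\cdot g=T_eR_g(u)$ is $C^l$ from $T_eG^{k+l}\times G^k$ to $TG^k$;
\item[(G.5)] $(g,u)\mapsto T_eL_g(u)$ is $C^1$ from $G^{k+1}\times T_eG^k$ to $TG^k$.
\end{description}
Here $L_g$ and $R_g$ are the left and right translations. Fix $k_0\geq0$ and write $G=G^{k_0}$. A \emph{shape space} is a manifold $\Q$ with an action of $G$ such that:
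\begin{description}[leftmargin=*]
\item[(S.1)] the action is continuous;
\item[(S.2)] each orbit map $A_q:g\mapsto g\cdot q$ is smooth, and we set $\xi_q=\xi(\cdot,q)=T_eA_q$;
\item[(S.3)] for $l\geq1$, the action is $C^l$ on $G^{k_0+l}\times\Q$ and $\xi$ is $C^l$ on $T_eG^{k_0+l}\times\Q$.
\end{description}
The group $G$ is itself a shape space under left multiplication. For a Hilbert space $V$, consider the conditions
\begin{description}[leftmargin=*]
\item[(V.$l$)] $V$ is continuously embedded in $T_eG^{k_0+l}$.
\end{description}
The setting of \cite{PT} is (V.2). \emph{Our only standing assumption is} (V.0). Let $K_V:(T_eG)^*\to V$ be restriction to $V$ followed by the Riesz isomorphism. The momentum map and the reduced Hamiltonian of $\Q$ are
\begin{equation}\label{eq:hQ}
m_\Q(q,p)=\xi_q^*p,\qquad h_\Q(q,p)=\tfrac12|K_V\xi_q^*p|_V^2=\max_{u\in V}\Big((p\,|\,\xi_qu)-\tfrac12|u|_V^2\Big).
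\end{equation}

\subsection{Cometrics and their trajectories}

\begin{defi}[Cometric]
A \emph{cometric} on a manifold $M$ is a function $h:T^*M\to[0,\infty)$ of the form $h(q,p)=\frac12(p\,|\,\K_qp)$, with $\K_q:T_q^*M\to T_qM$ bounded and symmetric. If $h$ is $C^1$, a \emph{trajectory} of $h$ is a $C^1$ curve in $T^*M$ that satisfies in charts
\[
\dot q=\K_qp,\qquad \dot p=-\partial_qh(q,p).
\]
\end{defi}

Thus $h_\Q$ is a cometric, with $\K_q=\xi_qK_V\xi_q^*$. As usual, Hamilton's equations are preserved by cotangent lifts of diffeomorphisms, and $h$ is constant along trajectories. They are also invariant under $(t,p)\mapsto(-t,-p)$, so we shall only discuss positive times.

Let $h$ be $C^1$. For $q$ near a given point of a chart, $h$ and $\partial_qh$ are bounded for small $p$. They are quadratic in $p$, hence bounded by $C|p|^2$ for all $p$. Polarization, the mean value inequality and the Cauchy--Schwarz inequality then give, locally in $q,q'$ and for all $p,p'$,
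\begin{equation}\label{eq:basic}
\begin{gathered}
\|\K_q\|\leq C,\qquad \|\K_q-\K_{q'}\|\leq C|q-q'|,\qquad |\K_qp|\leq C\sqrt{h(q,p)},\\
|\partial_qh(q,p)-\partial_qh(q,p')|\leq C(|p|+|p'|)\,|p-p'|.
\end{gathered}
\end{equation}

A \emph{modulus} is a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ vanishing exactly at $0$. Then $\omega(r)/r$ is nonincreasing, so $r\leq C\omega(r)$ on bounded sets. We put
\[
\Omega(r)=\int_0^r\omega,\qquad\text{so that}\qquad \tfrac12r\omega(r)\leq\Omega(r)\leq r\omega(r).
\]
Condition \eqref{O} therefore reads $\int_0\Omega^{-1/2}=\infty$. If $\omega(r)=r\log^\beta(1/r)$ near $0$, it holds exactly when $\beta\leq2$.

\begin{defi}[Regularity and continuation]
A $C^1$ cometric is of \emph{class $C^{1,\omega}$} if every point has a chart in which
\begin{equation}\label{eq:mod}
|\partial_qh(q,p)-\partial_qh(q',p)|\leq C\,\omega(|q-q'|)\,|p|^2 .
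\end{equation}
For $\omega(r)=r$ we write $C^{1,1}$. A $C^1$ cometric has the \emph{continuation property} if every trajectory on $[0,T)$, $T<\infty$, whose base point converges in $M$ as $t\to T$, converges in $T^*M$.
\end{defi}

To show that a cometric is $C^{1,\omega}$, it suffices to check that each $h(\cdot,p)$ is differentiable, with $h+|\partial_qh|\leq C|p|^2$ and \eqref{eq:mod}. Indeed \eqref{eq:basic} then holds, and both partial derivatives of $h$ are continuous.

\subsection{Regularity inherited from the grading}

\begin{prop}\label{pr:grading}
Assume (V.1) and let $\Q$ be a shape space. Then $h_\Q$ is $C^1$ and has the continuation property. The map $u(q,p)=K_V\xi_q^*p$ is continuous, and in charts
\begin{equation}\label{eq:dh}
\partial_qh_\Q(q,p)=\partial_q\xi(u,q)^*p\quad\text{at }u=u(q,p).
\end{equation}
If moreover $\|\partial_q\xi(u,q)-\partial_q\xi(u,q')\|\leq C\omega(|q-q'|)|u|_V$ locally in $q,q'$, then $h_\Q$ is $C^{1,\omega}$. In particular (V.2) implies that $h_\Q$ is $C^{1,1}$.
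\end{prop}

\begin{proof}
The map $\partial_q\xi$ is continuous and linear in $u$, so $\|\partial_q\xi(u,q)\|\leq C|u|_V$ locally in $q$. Hence $q\mapsto\xi_q|_V$ is locally Lipschitz in operator norm. It follows that $u(q,p)$ is continuous, with
\[
|u(q,p)|_V\leq C|p|,\qquad |u(q,p)-u(q',p)|_V\leq C|q-q'||p|.
\]
Write $z=(q,p)$, and let $\mathcal H(z,u)$ be the $C^1$ function maximized in \eqref{eq:hQ}. Then
\[
\mathcal H(z',u(z))-\mathcal H(z,u(z))\leq h_\Q(z')-h_\Q(z)\leq\mathcal H(z',u(z'))-\mathcal H(z,u(z')).
\]
Both bounds equal $\partial_z\mathcal H(z,u(z))(z'-z)+o(|z'-z|)$, so $h_\Q$ is $C^1$ and \eqref{eq:dh} holds. Along a trajectory $|u|_V$ is constant, so $|\dot p|\leq C|p|$ once the base point is near its limit. This gives the continuation property.

Under the additional hypothesis, \eqref{eq:mod} follows from \eqref{eq:dh} and the two bounds on $u$. Under (V.2), we have $\|\partial_q^2\xi(u,q)\|\leq C|u|_V$ locally, again by continuity and linearity.
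\end{proof}

\section{Hamiltonian flows on Banach manifolds induced by rough cometrics}

\subsection{Local well-posedness and continuation}

\begin{theo}[Flow of a $C^{1,\omega}$ cometric]\label{th:flow}
Let $h$ be a $C^{1,\omega}$ cometric on $M$, where $\omega$ satisfies \eqref{O}.
\begin{enumerate}
\item Every point of $T^*M$ is the initial value of a unique maximal trajectory, and the resulting local flow is continuous.
\item The cometric $h$ has the continuation property.
\end{enumerate}
\end{theo}

\begin{proof}
(1) Work in a chart, on a small closed ball $D$ around the initial point. By \eqref{eq:basic} and \eqref{eq:mod}, the Hamiltonian field $F$ is bounded and uniformly continuous on $D$. Let $X=(q,p)$ and $X'=(q',p')$ be piecewise $C^1$ curves $[0,\tau]\to D$ with $|\dot X-F(X)|\leq\varepsilon$ and $|\dot X'-F(X')|\leq\varepsilon$. The Lipschitz functions $x=|q-q'|$ and $y=|p-p'|$ satisfy almost everywhere
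\[
\dot x\leq C(x+y+\varepsilon),\qquad \dot y\leq C(\omega(x)+y+\varepsilon).
\]
Set $Z=\Omega(x)+y^2$ and $\mu(z)=\sqrt z\;\omega(\Omega^{-1}(z))$. The function $\mu$ is increasing. We have $z\leq C\mu(z)$ on bounded sets, because $\Omega(r)\leq r\omega(r)\leq C\omega(r)^2$. Therefore
\[
\dot Z\leq C\big(x\omega(x)+y^2+y\omega(x)+\varepsilon\big)\leq C\big(\mu(Z)+\varepsilon\big).
\]
For $\eta>Z(0)+C\varepsilon\tau$, the function $W(t)=\eta+C\int_0^t\mu(Z)$ dominates $Z$ and satisfies $\dot W\leq C\mu(W)$. Hence
\[
\int_\eta^{W(\tau)}\frac{dz}{\mu(z)}\leq C\tau,\qquad\text{whereas}\qquad\int_0\frac{dz}{\mu(z)}=\int_0\frac{dr}{\sqrt{\Omega(r)}}=\infty .
\]
So $\sup|X-X'|\to0$ as $\varepsilon+|X(0)-X'(0)|\to0$, uniformly over all such pairs of curves. Taking $\varepsilon=0$ gives uniqueness and continuous dependence.

For small $\tau$, the Euler polygons issued from the ball of half the radius stay in $D$. Their defect $\varepsilon$ tends to $0$ with the step, so they form a Cauchy sequence. The limit solves the integral equation, which gives existence.

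(2) Let $q_t\to q_T$, and let $E$ be the value of $h$ on the trajectory. Choose a chart such that \eqref{eq:basic} and \eqref{eq:mod} hold on the ball $B(q_T,2\rho)$. For $t$ close to $T$ we have $|q_t-q_T|<\rho$. Since $h$ is nonnegative, for every unit vector $w$ and $0<r\leq\rho$,
\[
0\leq h(q_t+rw,p_t)\leq E+r\,\partial_qh(q_t,p_t)w+C\,\Omega(r)|p_t|^2 .
\]
Consequently
\begin{equation}\label{eq:glaeser}
|\dot p_t|=|\partial_qh(q_t,p_t)|\leq\frac{E+C\,\Omega(r)|p_t|^2}{r}.
\end{equation}
For $\lambda\geq\lambda_0=\Omega(\rho)^{-1/2}$, let $r(\lambda)=\Omega^{-1}(\lambda^{-2})\leq\rho$. Whenever $|p_t|\geq\lambda_0$, \eqref{eq:glaeser} gives $r(|p_t|)\,|\dot p_t|\leq E+C$. By Fubini's theorem and \eqref{O},
\[
\int_{\lambda_0}^\infty r(\lambda)\,d\lambda=\int_0^\rho\big(\Omega(r)^{-1/2}-\lambda_0\big)\,dr=\infty .
\]
Thus $p_t$ stays bounded as $t\to T$. Then so does $\dot p_t$, and $p_t$ converges.
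\end{proof}

\begin{rem}
Osgood's criterion $\int_0dr/\omega=\infty$, applied to geodesics in \cite[\S2.5]{AKKLT}, stops at $r\log(1/r)$. That a second order structure improves on it is known from the Vlasov--Poisson system \cite{Mio,CISS}, and (1) adapts this idea. Inequality \eqref{eq:glaeser} is a version of Glaeser's inequality \cite{Gla}.

Condition \eqref{O} is also necessary for (2). If it fails, the cometric $\frac12\Omega(|q|)p^2$ on $\R$ has a trajectory with $\dot q=-\sqrt{\Omega(q)}$ and $p=-\Omega(q)^{-1/2}$, which reaches $q=0$ in finite time.
\end{rem}

\subsection{Intertwined cometrics}
Let $\pi:N\to M$ be smooth, and let $h_N$, $h_M$ be $C^1$ cometrics such that
\begin{equation}\label{eq:inter}
h_N(x,d\pi(x)^*p)=h_M(\pi(x),p)\qquad\text{for all }x\in N,\ p\in T^*_{\pi(x)}M.
\end{equation}
A trajectory $(x,P)$ of $h_N$ is a \emph{lift} of a trajectory $(q,p)$ of $h_M$ if $q=\pi(x)$ and $P=d\pi(x)^*p$. No modulus is needed in the next statement, so neither system is assumed to have unique solutions.

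\begin{lemma}[Local correspondence]\label{le:inter}
Let $q_0=\pi(x_0)$ and $P_0=d\pi(x_0)^*p_0$. For small times, each trajectory from $(q_0,p_0)$ has exactly one lift from $(x_0,P_0)$. Conversely, for small times, each trajectory from $(x_0,P_0)$ is the lift of exactly one trajectory from $(q_0,p_0)$.
\end{lemma}

\begin{proof}
We work in charts. Polarizing \eqref{eq:inter} gives $d\pi(x)\K^N_xd\pi(x)^*=\K^M_{\pi(x)}$. Differentiating \eqref{eq:inter} in $x$ in a direction $w$ gives, with $\tilde P=d\pi(x)^*p$,
\[
\partial_xh_N(x,\tilde P)w+\big(p\,|\,d^2\pi(x)(w,\K^N_x\tilde P)\big)=\partial_qh_M(\pi(x),p)\,d\pi(x)w .
\]
Hence, if $x$ is any $C^1$ curve and $\dot p=-\partial_qh_M(\pi(x),p)$, then
\begin{equation}\label{eq:key}
\frac{d}{dt}(\tilde P\,|\,w)=-\partial_xh_N(x,\tilde P)w+\big(p\,|\,d^2\pi(x)(w,\dot x-\K^N_x\tilde P)\big).
\end{equation}

Let $(q,p)$ be a trajectory. The base curve of a lift must solve $\dot x=\K^N_xd\pi(x)^*p_t$. By \eqref{eq:basic} this equation is locally Lipschitz in $x$, so it has a unique local solution from $x_0$. Both $\pi(x_t)$ and $q_t$ solve the locally Lipschitz equation $\dot y=\K^M_yp_t$, so they coincide. By \eqref{eq:key}, $(x,\tilde P)$ is a trajectory.

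Conversely, let $(x,P)$ be a trajectory and put $q=\pi(x)$. The covector must solve $\dot p=-\partial_qh_M(q_t,p)$, which is locally Lipschitz in $p$. Take the solution from $p_0$. Since $\dot x=\K^N_xP$, \eqref{eq:key} and \eqref{eq:basic} give $|\frac d{dt}(\tilde P-P)|\leq C|\tilde P-P|$. So $\tilde P=P$, and $\dot q=d\pi\,\K^N_xP=\K^M_qp$.
\end{proof}

\section{Intermezzo: Measure momenta and the critical Sobolev order}

Before returning to groups, we look at translation invariant kernels for which $V$ need not even consist of Lipschitz vector fields.

\subsection{Measure-valued momenta}
Let $\kappa\in C_0(\R^d,\R^{d\times d})$ be such that $\kappa(x-y)$ is a symmetric positive semidefinite kernel. On the affine Banach space $M=\id+C_0(\R^d,\R^d)$, covectors are finite $\R^d$-valued measures. Consider the cometric
\[
h(\varphi,p)=\frac12\iint\big\langle dp(x),\kappa(\varphi(x)-\varphi(y))\,dp(y)\big\rangle .
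\]

\begin{prop}[Shooting from a measure]\label{pr:measure}
Suppose that $\kappa$ is $C^1$, and that $d\kappa$ is bounded and has a modulus satisfying \eqref{O}. For every finite measure $m_0$, there is a unique maximal trajectory $(\varphi_t,p_t)$ from $(\id,m_0)$. It is defined on $\R$, each $\varphi_t$ is a $C^1$ diffeomorphism, and $p_t=(d\varphi_t)^{-T}m_0$.
\end{prop}

\begin{proof}
Differentiation under the integral sign shows that \eqref{eq:basic} and \eqref{eq:mod} hold uniformly on $M$. In particular $|\dot\varphi|\leq C\sqrt h$, so $\varphi_t$ converges at any finite time. Theorem \ref{th:flow} gives a unique global trajectory. With $u_t=\int\kappa(\cdot-\varphi_t(y))\,dp_t(y)$, the equations read
\[
\dot\varphi=u\circ\varphi,\qquad \dot p=-(du\circ\varphi)^Tp.
\]
The curve $t\mapsto u_t$ is continuous in $C_b^1$. Hence $\varphi_t$ is its flow, and $d\varphi_t^Tp_t$ is constant.
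\end{proof}

\begin{rem}
Mumford and Michor \cite[Theorem 2]{MM} treat measure momenta for kernels of Sobolev type and order at least $(d+3)/2$. For finitely many landmarks and scalar radial kernels smooth off the origin, Habermann, Preston and Sommer \cite{HPS} show that completeness is equivalent to $\int_0(\kappa(0)-\kappa(r))^{-1/2}dr=\infty$. This is the same condition as \eqref{O} when $\kappa(0)-\kappa(r)$ is comparable to $r\omega(r)$.
\end{rem}

\subsection{The example of Sobolev metrics}
Let $s\geq0$, $\langle\zeta\rangle=(1+|\zeta|^2)^{1/2}$ and $\|u\|_s^2=\int\langle\zeta\rangle^{2s}|\hat u|^2d\zeta$, with the unitary Fourier transform. If $s\geq d/2+1$, the kernel of $H^s(\R^d,\R^d)$ satisfies, for $r=|z-z'|\leq\frac12$,
\[
|d\kappa(z)-d\kappa(z')|\leq C\int\min(1,r|\zeta|)\langle\zeta\rangle^{-d-1}d\zeta\leq Cr\log(1/r).
\]
So Proposition \ref{pr:measure} applies. This range of $s$ is exact even for smooth momenta, for which the Euler--Poincar\'e equation takes the form
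\begin{equation}\label{eq:epdiff}
\partial_tm+dm\,u+du^Tm+m\operatorname{div}u=0,\qquad m=(1-\Delta)^su .
\end{equation}
By a solution we mean a $C^1$ curve $u$ in $H^\infty=\bigcap_jH^j(\R^d,\R^d)$.

\begin{theo}[Exact order for global existence]\label{th:sobolev}
Let $d\geq1$ and $s\geq0$.
\begin{enumerate}
\item If $s\geq d/2+1$, every $u_0\in H^\infty$ generates a unique solution of \eqref{eq:epdiff} defined on $\R$.
\item Let $s<d/2+1$, and let $m_0\neq0$ be a smooth compactly supported field of the form $-f(|x|)x$ with $f\geq0$. A solution on $[0,T)$ with this initial momentum satisfies
\[
T\leq\frac{\int|x|\,|m_0(x)|\,dx}{(d/2+1-s)\,\|u_0\|_s^2}.
\]
\end{enumerate}
\end{theo}

\begin{proof}
With $[u,v]=dv\,u-du\,v$, equation \eqref{eq:epdiff} reads
\begin{equation}\label{eq:weak}
(\partial_tm\,|\,v)=(m\,|\,[u,v]).
\end{equation}
Taking $v=u$ shows that $\|u\|_s$ is conserved. If $w=u-u'$ is the difference of two solutions, then $[u',w]=[u,w]$. Hence, on compact time intervals,
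\[
\tfrac12\tfrac d{dt}\|w\|_s^2=\langle w,[u,w]\rangle_s\leq C\|w\|_s^2 .
\]
The last step uses an integration by parts and the fact that the commutator of $(1-\Delta)^{s/2}$ with $u\cdot\nabla$ has order $s$. So solutions are unique.

(1) Local solutions exist for all data in $H^\infty$ as soon as $s\geq1/2$ \cite{BEK}. It is therefore enough to bound all Sobolev norms of $m$ on bounded intervals: $\partial_tm$ is then bounded too, and $m$ has a limit in $H^\infty$ from which the solution continues. For integers $j\geq0$, the Leibniz rule and an integration by parts in \eqref{eq:epdiff} give
\begin{equation}\label{eq:energy}
\tfrac d{dt}\|m\|_j\leq C\|du\|_{C_b^j}\|m\|_j .
\end{equation}
Split $\int|\zeta||\hat u|\,d\zeta$ at $|\zeta|=R\geq2$ and apply the Cauchy--Schwarz inequality to each part. Since $2s\geq d+2$, we obtain
\[
\|du\|_\infty\leq C\|u\|_s\sqrt{\log R}+CR^{-1}\|m\|_0 .
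\]
With $R=2+\|m\|_0$, the case $j=0$ of \eqref{eq:energy} becomes $\dot R\leq CR\sqrt{\log R}$. So $\|m\|_0$ is bounded on bounded intervals. For $j\geq1$ we have $\|du\|_{C_b^j}\leq C\|m\|_{j-1}$, because $2s>2+d/2$. Induction on $j$ in \eqref{eq:energy} finishes the proof.

(2) Let $\varphi_t$ be the flow of $u$. Integrating \eqref{eq:epdiff} along it gives
\[
(m_t\circ\varphi_t)\det d\varphi_t=(d\varphi_t)^{-T}m_0.
\]
So $m_t$ has compact support and $u_t$ is a Schwartz function. By uniqueness, $u_t$ commutes with the orthogonal group. Hence $\varphi_t(x)=\gamma_t(|x|)x/|x|$, with $\gamma_t>0$ and $\gamma_t'>0$ on $(0,\infty)$. It follows that
\[
I(t):=\int\langle x,m_t(x)\rangle\,dx=-\int\frac{\gamma_t(|x|)}{\gamma_t'(|x|)}\,|m_0(x)|\,dx\leq0 .
\]
On the other hand, \eqref{eq:weak} with $v(x)=x$ gives $\dot I=(m\,|\,u-x\cdot\nabla u)$. The Fourier transform of $-x\cdot\nabla u$ is $(d+\zeta\cdot\nabla)\hat u$. Integrating by parts in $\zeta$, we find
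\[
\dot I=\int\Big(1+\frac d2-s\frac{|\zeta|^2}{\langle\zeta\rangle^2}\Big)\langle\zeta\rangle^{2s}|\hat u|^2\,d\zeta\geq\Big(1+\frac d2-s\Big)\|u_0\|_s^2 .
\]
As $I(0)=-\int|x||m_0|$ and $I\leq0$, the bound on $T$ follows.
\end{proof}

\begin{rem}
This threshold was conjectured by Bauer, Preston and Valletta \cite{BPV2}. Global existence was known for $s>d/2+1$, and at the critical order in dimension one \cite{PW,BKP}. The critical case in higher dimensions is posed as a problem in \cite{BPV1}. The recent paper \cite{BHPV} proves breakdown for the homogeneous operator $(-\Delta)^s$ with $1\leq s<d/2+1$. It reports that for $(1-\Delta)^s$ the only known cases were $s=0$, $s=1$, and $s=2$ with $d\geq3$.

Radial data with a sign condition come from these works. In place of their comparison argument we use a virial identity, in the spirit of Glassey \cite{Gls}. The logarithmic inequality in (1) is of Brezis--Gallou\"et type \cite{BG}, and plays the role of \eqref{eq:glaeser}.
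\end{rem}

\section{Euler--Poincar\'e equations}

\subsection{Lifted trajectories without extra regularity}
We return to a graded group action satisfying (V.0). The hypothesis that replaces (V.2) is
\begin{description}[leftmargin=*]
\item[(H)] near $e$, the cometric $h_G$ is $C^{1,\omega}$ for some modulus satisfying \eqref{O}.
\end{description}
Right translations are diffeomorphisms of $G$ that preserve $h_G$, so (H) then holds near every point.

\begin{prop}[Hamiltonian flow on the group]\label{pr:group}
Under (H), every point of $T^*G$ is the initial value of a unique maximal trajectory of $h_G$. This trajectory is defined on $\R$, and the flow is continuous on $\R\times T^*G$.
\end{prop}

Let $\Q$ be a shape space, $(q_0,p_0)\in T^*\Q$ and $m_0=m_\Q(q_0,p_0)$. A trajectory $(g_t,P_t)$ of $h_G$ from $(e,m_0)$ is a \emph{lift} of a trajectory $(q_t,p_t)$ of $h_\Q$ from $(q_0,p_0)$ if
\begin{equation}\label{eq:lift}
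q_t=g_t\cdot q_0\qquad\text{and}\qquad m_\Q(q_t,p_t)=m_G(g_t,P_t)=:m_t .
\end{equation}
In this case $\dot g_t=(K_Vm_t)\cdot g_t$. The next theorem does not use (H).

\begin{theo}[Lifts and integrated Euler--Poincar\'e equations]\label{th:lift}
Suppose that $h_G$ and $h_\Q$ are $C^1$, and let $J$ be an interval containing $0$.
\begin{enumerate}
\item Every trajectory from $(q_0,p_0)$ defined on $J$ has a unique lift defined on $J$. Distinct trajectories have distinct lifts.
\item Every trajectory of $h_G$ from $(e,m_0)$ defined on $J$ is a lift for small times. It is a lift on all of $J$ if $h_\Q$ has the continuation property.
\item Under (V.1) all these hypotheses hold, so lifting is a bijection. Each $L_{g_t}$ is a $C^1$ diffeomorphism of $G$, and
\begin{equation}\label{eq:coad}
m_t=\Ad^*_{g_t^{-1}}m_0 .
\end{equation}
The lifts correspond exactly to the solutions $(g,u)\in C^1(J,G)\times C(J,V)$ of
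\begin{equation}\label{eq:EP}
g_0=e,\qquad\dot g_t=u_t\cdot g_t,\qquad u_t=K_V\Ad^*_{g_t^{-1}}m_0 .
\end{equation}
In particular, the set of momentum trajectories from $(q_0,p_0)$ depends only on $m_0$.
\end{enumerate}
\end{theo}

\begin{theo}[Global flow and uniqueness of the momentum trajectory]\label{th:main}
Assume (V.0) and (H). For $m_0\in(T_eG)^*$, let $(g_t,P_t)_{t\in\R}$ be the trajectory from $(e,m_0)$, and let $m_t=m_G(g_t,P_t)$. Let $\Q$ be any shape space such that $h_\Q$ is $C^1$, and let $m_\Q(q_0,p_0)=m_0$.
\begin{enumerate}
\item There is a unique maximal trajectory from $(q_0,p_0)$. It satisfies $q_t=g_t\cdot q_0$ and $m_\Q(q_t,p_t)=m_t$.
\item It is defined on $\R$ if $h_\Q$ is $C^{1,\omega'}$ for some $\omega'$ satisfying \eqref{O}.
\item Under (V.1), no assumption on $h_\Q$ is needed: the trajectory is defined on $\R$ and satisfies \eqref{eq:coad}, and $g$ is the only solution of \eqref{eq:EP}.
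\end{enumerate}
\end{theo}

\begin{rem}
By Proposition \ref{pr:grading}, (V.2) implies (H). We thus recover the global flow, the Euler--Poincar\'e equations and the uniqueness statement of \cite{PT}. In that case the lift lies in $G^{k_0+1}$ by \cite[Proposition 2.6]{PT}. A smooth strong Riemannian metric has a smooth cometric, so Proposition \ref{pr:group} also contains the geodesic completeness result of \cite{GR,BHM}. Apart from the statements involving (V.1), the grading plays no role: we only use that right translations and orbit maps are smooth.
\end{rem}

\subsection{Proofs of Proposition \ref{pr:group} and Theorems \ref{th:lift} and \ref{th:main}}
We begin with the usual consequence of right invariance, as in \cite{BHM,PT}.

\begin{lemma}\label{le:limit}
If $h_G$ is $C^1$ and $(g_t,P_t)$ is a trajectory on $[0,T)$ with $T<\infty$, then $g_t$ converges in $G$ as $t\to T$.
\end{lemma}

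\begin{proof}
Let $E$ be the energy of the trajectory. Fix a chart centred at $e$ such that \eqref{eq:basic} holds on a closed ball of radius $\rho$. Choose $t_0$ with $C\sqrt E\,(T-t_0)<\rho$. The curve $g_tg_{t_0}^{-1}$ is the base of a trajectory of energy $E$, so its speed in the ball is at most $C\sqrt E$. It therefore stays in the ball on $[t_0,T)$, is Lipschitz, and converges.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:group}]
Theorem \ref{th:flow}(1) gives a continuous local flow. If a maximal trajectory ended at a finite time, it would converge in $T^*G$, by Lemma \ref{le:limit} and Theorem \ref{th:flow}(2). It could then be extended.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lift}]
Let $\pi=A_{q_0}$. Differentiating $\pi\circ R_g=A_{g\cdot q_0}$ at $e$ gives $d\pi(g)(v\cdot g)=\xi_{\pi(g)}v$ for $v\in T_eG$. In other words,
\[
m_G(g,d\pi(g)^*p)=m_\Q(\pi(g),p).
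\]
So \eqref{eq:inter} holds. As $T_eR_g$ is invertible, \eqref{eq:lift} is exactly the notion of lift used in Lemma \ref{le:inter}.

(1) Both uniqueness statements follow from Lemma \ref{le:inter} and the connectedness of $J$. By the same lemma, the largest interval $J'\subset J$ on which a lift exists is open in $J$. Let $T\in J$ be an endpoint of $J'$. By Lemma \ref{le:limit}, $g_t$ converges as $t\to T$, and hence so does $P_t=d\pi(g_t)^*p_t$. The lift extends to $T$, since the Hamiltonian field is continuous. Thus $J'=J$.

(2) The local statement is Lemma \ref{le:inter}, and the largest interval on which $(g,P)$ is a lift is again open in $J$. At an endpoint $T\in J$, we have $q_t\to\pi(g_T)$. With the continuation property, $(q_t,p_t)$ converges, so this interval is also closed.

(3) The hypotheses hold by Proposition \ref{pr:grading}. Let $u\in C(J,V)$, and let $g$ solve $\dot g_t=u_t\cdot g_t$ with $g_0=e$. By (G.4), the vector field $X_t(g')=u_t\cdot g'$ and its derivative $dX_t$ are jointly continuous. Its flow from time $0$ is $L_{g_t}$. Hence $L_{g_t}$ is a $C^1$ diffeomorphism, and $\Ad_{g_t}=T_{g_t}R_{g_t^{-1}}\circ T_eL_{g_t}$ is an automorphism of $T_eG$ with inverse $\Ad_{g_t^{-1}}$. This gives a meaning to \eqref{eq:EP}.

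In charts, the curves $T_eL_{g_t}(v)$ are the solutions of $\dot w=dX_t(g_t)w$. Therefore a curve of covectors $P_t$ along $g_t$ solves
\begin{equation}\label{eq:adjoint}
\dot P=-dX_t(g_t)^*P,\qquad P_0=m_0,
\end{equation}
if and only if $(P_t\,|\,T_eL_{g_t}v)=(m_0\,|\,v)$ for all $v\in T_eG$. This is the identity $m_G(g_t,P_t)=\Ad^*_{g_t^{-1}}m_0$. By \eqref{eq:dh}, the trajectories from $(e,m_0)$ are precisely the pairs $(g,P)$ obtained in this way for which $u_t=K_Vm_G(g_t,P_t)$. This proves \eqref{eq:coad} and the equivalence with \eqref{eq:EP}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Proposition \ref{pr:group}, the only possible lift is $(g,P)$. So (1) follows from Theorem \ref{th:lift}(1) and (2). In case (2), $h_\Q$ has the continuation property by Theorem \ref{th:flow}, and Theorem \ref{th:lift}(2) applies with $J=\R$. Case (3) follows from Theorem \ref{th:lift}(3).
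\end{proof}

\section{Diffeomorphism groups and optimality of the regularity conditions}

In the first two subsections, $k=k_0\geq1$ and $G=\Diff_{C_0^k}(\R^d)$. This is the open set of diffeomorphisms in $\id+C_0^k$, where $C_0^k$ consists of the vector fields whose derivatives of order at most $k$ vanish at infinity. These groups form the main example of \cite{PT}, and $\xi_g(u)=u\circ g$. By the Hahn--Banach and Riesz theorems, every $P\in(C_0^k)^*$ can be written with finite measures $\mu_\alpha$ as
\begin{equation}\label{eq:riesz}
(P\,|\,w)=\sum_{|\alpha|\leq k}\int\langle\partial^\alpha w,d\mu_\alpha\rangle,\qquad\sum_\alpha\|\mu_\alpha\|\leq C|P| .
\end{equation}

\subsection{Translation invariant kernels}

\begin{theo}\label{th:kernels}
Let $V\hookrightarrow C_0^k$ have a reproducing kernel of the form $\kappa(x-y)$. Then $h_G$ is $C^{1,1}$, so that (H) holds, in each of the following cases:
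\begin{enumerate}
\item $V\hookrightarrow C_0^{k+1}$;
\item $\kappa(z)=\int e^{-\lambda|z|^2}d\nu(\lambda)\,I_d$ for a finite positive measure $\nu$ on $(0,\infty)$.
\end{enumerate}
\end{theo}

\begin{proof}
If $V\hookrightarrow C_0^j$, then $\kappa\in C_0^{2j}$. Indeed, for $|\beta|\leq j$ and $a\in\R^d$, the form $v\mapsto\langle\partial^\beta v(0),a\rangle$ is represented by $\pm\partial^\beta\kappa\,a$, which thus belongs to $V$. We claim that in both cases
\begin{equation}\label{eq:symbol}
|d^{i+j}\kappa(z)|\leq C\min(1,|z|)^{-j}\qquad(z\neq0,\ 0\leq i\leq2k,\ 0\leq j\leq2).
\end{equation}
In case (1) this holds because $\kappa\in C_0^{2k+2}$. In case (2), the scalar factor of $\kappa$ is the Fourier transform of a positive measure and is $C^{2k}$. That measure therefore has a finite moment of order $2k$, which means that $\int\lambda^kd\nu<\infty$. By scaling, $|z|^j|d^{i+j}e^{-\lambda|z|^2}|\leq C\lambda^{i/2}$, and \eqref{eq:symbol} follows by integration.

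The reproducing property and \eqref{eq:riesz} give
\[
h_G(g,P)=\frac12\sum_{|\alpha|,|\beta|\leq k}\iint\Big\langle d\mu_\alpha(x),\,\partial_x^\alpha\partial_y^\beta\big[\kappa(g(x)-g(y))\big]\,d\mu_\beta(y)\Big\rangle .
\]
By the chain rule, each entry of the matrix in the integrand is a finite sum of terms $\psi(g(x)-g(y))\,\Pi$. Here $\psi$ is a derivative of order at most $2k$ of an entry of $\kappa$, and $\Pi$ is a polynomial in the derivatives of $g$ of orders $1$ to $k$ at $x$ and $y$.

Let $g$ range over a small ball $U$ around $\id$. For $w\in C_0^k$ we have
\[
|g(x)-g(y)|\geq\tfrac12|x-y|,\qquad|w(x)-w(y)|\leq C|w|_{C^k}\min(1,|x-y|).
\]
By \eqref{eq:symbol}, the function $g\mapsto\psi(g(x)-g(y))$ is then $C^2$ on $U$, with derivatives of order at most two bounded uniformly in $x\neq y$. For $x=y$ it is constant. The factors $\Pi$ obey the same bounds. After integration, $h_G(\cdot,P)$ is differentiable on $U$. Its size, the size of its derivative and the Lipschitz constant of its derivative are all at most $C|P|^2$.
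\end{proof}

\begin{rem}
Sobolev kernels are of type (2), because $\Gamma(s)\langle\zeta\rangle^{-2s}=\int_0^\infty t^{s-1}e^{-t}e^{-t|\zeta|^2}dt$. So for $V=H^s$ the flow on $T^*\Diff_{C_0^k}(\R^d)$ is global for all $s>d/2+k$. This is the whole range in which $V\subset T_eG$, whereas (V.2) requires $s>d/2+k+2$. The cancellation near the diagonal in this proof is of the kind that makes fluid equations smooth in Lagrangian variables \cite{EM}.
\end{rem}

\subsection{General kernels}
Let $C_0^{k+1,\omega}$ be the Banach space of fields in $C_0^{k+1}$ whose derivative of order $k+1$ has a multiple of $\omega$ as a modulus of continuity. When \eqref{O} fails, we define $Y:[0,\infty)\to[0,\infty)$ by
\begin{equation}\label{eq:Y}
\int_0^{Y(t)}\frac{dr}{\sqrt{2\Omega(r)}}=t .
\end{equation}
Then $\ddot Y=\omega(Y)$ and $Y(0)=\dot Y(0)=0$, while $Y(t)>0$ for $t>0$.

\begin{theo}[Exact condition for uniqueness]\label{th:diff}
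Let $\omega$ be a modulus.
\begin{enumerate}
\item If $V\hookrightarrow C_0^{k+1}$, every initial condition, in every shape space, generates at least one trajectory defined on $\R$.
\item If $V\hookrightarrow C_0^{k+1,\omega}$ and \eqref{O} holds, then (H) holds and this trajectory is unique.
\item If \eqref{O} fails and $d\geq2$, there are a two-dimensional space $V\subset C_0^{k+1,\omega}$ and a momentum $m_0\in(C_0^k)^*$ from which infinitely many momentum trajectories start.
\end{enumerate}
\end{theo}

\begin{proof}
(1) We first solve \eqref{eq:EP} on a short interval $[0,\tau]$. Let $\mathcal C$ be the closed ball of radius $|K_Vm_0|_V+1$ in $C([0,\tau],V)$. For $u\in\mathcal C$, let $g$ solve $\dot g=u\circ g$ with $g_0=\id$, let $P$ solve \eqref{eq:adjoint}, and set
\[
\mathcal F(u)_t=K_V\xi_{g_t}^*P_t=K_V\Ad^*_{g_t^{-1}}m_0 .
\]
For small $\tau$, the curve $g$ stays in a ball on which the bounds in the proof of Proposition \ref{pr:grading} hold, and on which $\xi_g$ is uniformly bounded on $C_0^k$. By Gronwall's lemma and the continuity of $\partial_g\xi$, the pair $(g,P)$ depends continuously on $u$. It is Lipschitz in $t$ uniformly in $u$, and the operators $\Ad^*_{g_t^{-1}}$ are uniformly bounded. So $\mathcal F$ is continuous, its images are uniformly Lipschitz in $t$, and $\mathcal F(\mathcal C)\subset\mathcal C$ for small $\tau$.

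Suppose that $m\in(C_0^k)^*$ has compact support. Then all the forms $\Ad^*_{g_t^{-1}}m$ are supported in one compact set. Let $\chi$ be a smooth cutoff equal to $1$ near that set. By Ascoli's theorem, $v\mapsto\chi v$ is compact from $V$ to $C_0^k$, and hence so is its adjoint. The vectors $K_V\Ad^*_{g_t^{-1}}m$ thus form a totally bounded subset of $V$. By \eqref{eq:riesz}, $m_0$ is a norm limit of such forms $m$, so the same holds for the vectors $\mathcal F(u)_t$. Therefore $\mathcal F(\mathcal C)$ is relatively compact, and Schauder's theorem gives a fixed point.

By Theorem \ref{th:lift}(3) and right invariance, a local trajectory starts from every point of $T^*G$. Zorn's lemma gives one that cannot be extended. It is defined on $\R$, by Lemma \ref{le:limit} and Proposition \ref{pr:grading}. Theorem \ref{th:lift} transfers it to every shape space.

(2) We have $\partial_g\xi(u,g)w=(du\circ g)w$. For $g,g'$ near $\id$, the chain rule gives
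\[
|du\circ g-du\circ g'|_{C^k}\leq C\omega(|g-g'|_{C^k})|u|_{C^{k+1,\omega}}.
\]
We conclude by Proposition \ref{pr:grading} and Theorem \ref{th:main}.

(3) Let $y,z$ be the first two coordinates. For $y$ near $0$, put $\phi(y)=\sqrt{1-2\Omega(|y|)}$, and choose $\Phi$ with $\Phi^{(k)}=\phi$. Let $\chi$ be a smooth cutoff with small support, equal to $1$ near the origin. Let $V\subset C_0^{k+1,\omega}$ have the orthonormal basis
\[
v_1=\chi\,\partial_y,\qquad v_2=\chi\,\Phi(y)\,\partial_z,
\]
and let $(m_0\,|\,v)=\partial_y^kv^z(0)$, where $v^z$ is the $z$-component of $v$.

For $t_0\geq0$, the function $a(t)=Y(\max(t-t_0,0))$ solves $\ddot a=-\phi(a)\phi'(a)$ for small $t$, with $a(0)=\dot a(0)=0$. Set $u_t=\dot a(t)v_1+\phi(a(t))v_2$. Near the origin, and for $t\in[0,\tau]$ with $\tau$ independent of $t_0$, the flow of $u$ leaves the other coordinates fixed and is given by
\[
g_t(y,z)=\big(y+a(t),\,z+f_t(y)\big),\qquad f_t(y)=\int_0^t\phi(a(t'))\,\Phi(y+a(t'))\,dt' .
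\]
Since $\Ad_{g^{-1}}v=(dg)^{-1}(v\circ g)$, we get
\[
(m_0\,|\,\Ad_{g_t^{-1}}v_1)=-f_t^{(k+1)}(0)=-\int_0^t\phi(a)\phi'(a)=\dot a(t),\qquad(m_0\,|\,\Ad_{g_t^{-1}}v_2)=\phi(a(t)).
\]
So $(g,u)$ solves \eqref{eq:EP}. Different values of $t_0\in[0,\tau]$ give different curves $u_t=K_Vm_t$.
\end{proof}

\begin{rem}
The branching mechanism in (3) is that of Hartman's surfaces \cite{Har}; logarithmic versions of these appear in \cite[\S2.5]{AKKLT}.
\end{rem}

\subsection{Failure of local existence}
Theorem \ref{th:diff}(1) relies on compactness, which the abstract axioms do not provide. In general, \eqref{O} is the exact condition for existence as well.

\begin{theo}[Exact condition for existence]\label{th:nonex}
Let $\omega$ be a modulus violating \eqref{O}. There is a graded group action satisfying (G.1--5), (S.1--3) and (V.1), with $h_G$ and $h_\Q$ of class $C^{1,\omega}$, and a point of $T^*\Q$ from which no trajectory exists on any interval $[0,\tau]$ with $\tau>0$.
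\end{theo}

The construction is given in Appendix \ref{app}. By Theorem \ref{th:lift}, equation \eqref{eq:EP} has no solution on $[0,\tau]$ for the corresponding momentum.

\section{Conclusion}
The two extra levels of regularity in \cite{PT} serve different purposes. The first gives a meaning to the coadjoint formula, and it already makes the set of momentum trajectories independent of the shape space. The second is one way to obtain a regular cometric. Global well-posedness itself follows from condition \eqref{O} on the cometric, and no weaker condition on the modulus is sufficient.

Two points are left open. Under (V.0) and (H), we do not know whether trajectories are global on a shape space whose cometric is merely $C^1$. Under (V.1), we prove that $L_{g_t}$ is a $C^1$ diffeomorphism, but not that $g_t\in G^{k_0+1}$ for an abstract grading. The latter is tied to the regularity problem for half-Lie groups raised in \cite{BHM}.

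\appendix
\section{A graded group action without local trajectories}\label{app}

We prove Theorem \ref{th:nonex}. The idea of switching on infinitely many coordinates one after another comes from the counterexamples to Peano's theorem in Hilbert space \cite{Yor,God}; see \cite{Shk} for first order equations with a prescribed modulus. Here the equation must also come from a right-invariant cometric.

\emph{Step 1: the groups.} Let $H=\R\times\ell^2$. For $k\geq0$, let $E^k$ be the Banach space of functions on $H$ whose derivatives of order at most $k$ are bounded and uniformly continuous. Put $k_0=0$, $G^k=H\times E^k$ and $\Q=H\times\R$, with
\[
(a,f)(a',f')=\big(a+a',\,f(\cdot+a')+f'\big),\qquad(a,f)\cdot(x,z)=\big(x+a,\,z+f(x)\big).
\]
By Taylor's formula and uniform continuity, $(f,a)\mapsto f(\cdot+a)$ is $C^l$ from $E^{k+l}\times H$ to $E^k$. It is linear in $f$, and $(a,f)^{-1}=(-a,-f(\cdot-a))$. This gives (G.1--4) and (S.1--3). Axiom (G.5) holds because $T_eL_{(a,f)}(b,w)=(b,df\,b+w)$.

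In Step 2 we construct $F:H\to[-\frac14,\frac14]$ whose gradient is bounded and has modulus $C\omega$. Given $F$, let $\phi=\sqrt{1-2F}\in E^1$ and $V=H\times\R\phi$, with $|(b,\lambda\phi)|_V^2=|b|^2+\lambda^2$. Then (V.1) holds, and $h_G$ and $h_\Q$ are $C^{1,\omega}$ by Proposition \ref{pr:grading}. Explicitly,
\[
h_\Q=\tfrac12|p_x|^2+\tfrac12(1-2F(x))\,p_z^2 .
\]
A trajectory from the origin with $p_x=(1,0)$ and $p_z=1$ would thus give a $C^2$ solution of
\begin{equation}\label{eq:newton}
\ddot x=\nabla F(x),\qquad x(0)=0,\qquad\dot x(0)=(1,0).
\end{equation}

\emph{Step 2: the potential.} Write $x=(\sigma,y)$ with $y=(y_n)_{n\geq1}$. Choose smooth functions $\theta,\chi:\R\to[0,1]$ with
\[
\theta=0\text{ on }(-\infty,1],\quad\theta=1\text{ on }[2,\infty),\qquad\chi=1\text{ on }(-\infty,\tfrac14],\quad\chi=0\text{ on }[1,\infty).
\]
Let $D(\sigma)$ be the diagonal operator on $\ell^2$ with entries $\theta(2^n\sigma)$. Put
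\[
\Psi(\sigma,y)=\chi(|y|^2/\sigma^2)\,D(\sigma)y\quad\text{for }\sigma>0,\qquad\Psi=0\quad\text{for }\sigma\leq0 .
\]
For $\sigma>0$ we have $\|D^{(j)}(\sigma)\|\leq C_j\sigma^{-j}$. Hence $|\Psi|\leq\sigma$, $\|d\Psi\|\leq C$ and $\|d^2\Psi\|\leq C/\sigma$.

Let $N(w)=\omega(|w|)w/|w|$ on $\ell^2$, with $N(0)=0$. If $|w|\geq|w'|$ and $r=|w-w'|>0$, then $r\leq2|w|$, and
\[
|N(w)-N(w')|\leq\omega(r)+2r\,\omega(|w|)/|w|\leq5\omega(r).
\]
Denote by $w^+$ the coordinatewise positive part, which is a $1$-Lipschitz function of $w$. The function $w\mapsto\Omega(|w^+|)$ is $C^1$, with gradient $N(w^+)$.

Set $F_0=\Omega(|\Psi^+|)$. For $\sigma>0$ we have $\nabla F_0=d\Psi^*N(\Psi^+)$, $|F_0|\leq\Omega(\sigma)$ and $|\nabla F_0|\leq C\omega(\sigma)$. So $F_0$ is $C^1$ on $H$. Consider two points at distance $r$, and let $\sigma$ be the larger of their first coordinates. If $r>\sigma/2$, both gradients are bounded by $C\omega(r)$. If $r\leq\sigma/2$, they differ by at most $C\omega(r)+C(r/\sigma)\omega(\sigma)\leq C\omega(r)$. Thus $\nabla F_0$ has modulus $C\omega$.

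With $Y$ as in \eqref{eq:Y}, let $\varepsilon_n=2^{-n}\min(1,Y(2^{-n}))$. Choose smooth functions $c_n\geq0$, not identically zero, supported in $[2^{1-n},2^{2-n}]$, with $\|c_n\|_{C^2}\leq\varepsilon_n$. Then $c=(c_n):\R\to\ell^2$ is $C^2$ with bounded derivatives. For small $\varepsilon>0$, the function
\[
F(x)=\chi(|x|^2/\varepsilon^2)\,\big(F_0(x)+\langle c(\sigma),y\rangle\big)
\]
has the properties required in Step 1.

\emph{Step 3: there is no solution.} Suppose that $x$ solves \eqref{eq:newton} on $[0,\tau]$. After reducing $\tau$, we may assume that $\tau\leq1$ and that, on $(0,\tau]$, we have $\frac12\leq\dot\sigma\leq2$, $|x|<\varepsilon/2$ and $|y|<\sigma/2$. Then
\[
\ddot y=D(\sigma)N\big((D(\sigma)y)^+\big)+c(\sigma).
\]
All coordinates of both terms are nonnegative. So each $y_n$ is nonnegative and nondecreasing, and it is positive once $\sigma\geq2^{2-n}$. Hence $\rho=|D(\sigma)y|$ is positive on $(0,\tau]$, the function $b=\omega(\rho)/\rho$ is continuous there, and
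\[
\ddot y_n=b\,\theta(2^n\sigma)^2\,y_n+c_n(\sigma).
\]
The right-hand side vanishes while $\sigma\leq2^{-n}$. While $2^{-n}\leq\sigma\leq2^{1-n}$, the equation is linear and homogeneous with a continuous coefficient. Thus $y_n=0$ as long as $\sigma\leq2^{1-n}$, and in particular for $t\leq2^{-n}$. It follows that $D(\sigma)y=y$, that $\rho=|y|$, and that $\ddot y=by+c(\sigma)$.

Now $\dot\rho\geq0$ and $\ddot\rho\geq\langle y,\ddot y\rangle/\rho\geq b\rho=\omega(\rho)$. The quantity $\dot\rho^2-2\Omega(\rho)$ is therefore nondecreasing, and it tends to $0$ as $t\to0$. So $\dot\rho\geq\sqrt{2\Omega(\rho)}$. Since $\rho>0$ on $(0,\tau]$, this gives $\rho(t)\geq Y(t)$.

Finally, $W_n=\dot y_n\rho-y_n\dot\rho$ vanishes for $t\leq2^{-n}$ and satisfies $\dot W_n\leq c_n\rho\leq\varepsilon_n\rho$. As $\rho$ is nondecreasing and $\tau\leq1$, we get $W_n\leq\varepsilon_n\rho$. For $2^{-n}\leq t\leq\tau$ this yields
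\[
\frac d{dt}\Big(\frac{y_n}\rho\Big)=\frac{W_n}{\rho^2}\leq\frac{\varepsilon_n}{Y(2^{-n})}\leq2^{-n}.
\]
Hence $0\leq y_n\leq2^{-n}\rho$ on $(0,\tau]$ for every $n\geq1$. Summing the squares gives $\rho^2\leq\rho^2/3$, which contradicts $\rho>0$. \qed

\end{document}
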